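\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\Gr{\mathbf{G}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\tr{\operatorname{tr}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On an explicit variant of the Bourgain--Gamburd machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}Annotation.\end{center}

{\it\small We bound the Fourier transform of a measure on $\PSL_2(\F_p)$ with explicit exponents, using neither Helfgott's theorem nor the Balog--Szemer\'edi--Gowers lemma. As a consequence, Shkredov's asymptotic formula for incidences with translates of a modular hyperbola is extended to sparse sets of translates, which answers his question. For the families that occur in Zaremba's problem the saving is $N^{-1/81}$.}

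\section{Introduction}

Let $p$ be a prime, and let $g\in\SL_2(\F_p)$ have lower left entry $\gamma\ne0$. The curves $g(\alpha+x)=\beta+y$ are the translates of a modular hyperbola. For non--empty sets $S\subseteq\F_p^2$ and $A,B\subseteq\F_p$ put
\[
I(S,A,B)=|\{(\alpha,\beta,a,b)\in S\times A\times B:\ g(\alpha+a)=\beta+b\}|,
\]
\[
\mathcal E(S)=\max_{A,B}\ \frac1{|S|\sqrt{|A||B|}}\left|I(S,A,B)-\frac{|S||A||B|}p\right|.
\]
The trivial bound is $\mathcal E(S)\le1$. Write $[N]=\{1,\dots,N\}$. The following is the main result of Shkredov's paper \cite{S}.

\begin{theorem}\label{t:old}
Let $\delta\in(0,1]$ and $N\le p^{c\delta}$, where $c>0$ is a small absolute constant. If $S\subseteq[N]^2$ and $|S|\ge N^{1+\delta}$, then $\mathcal E(S)\ll_g|S|^{-\kappa}$ for some $\kappa>0$ depending on $\delta$.
\end{theorem}

Here and below a constant depending on $g$ may depend on a rational number that reduces to $\gamma$, but not on $p$.

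The proof in \cite{S} follows Bourgain and Gamburd \cite{BG} and gives $\kappa=\exp(-O(1/\delta))$. It is asked there whether the density hypothesis can be weakened to $|S|\ge N^\delta$. The cases $S=[N]^2$ and $S=\{(i,i):i\in[N]\}$ are the main input in recent work on Zaremba's conjecture \cite{MMS,S2,Z}, where composite moduli are also treated. In all these papers the exponent comes from Helfgott's theorem \cite{H} and the Balog--Szemer\'edi--Gowers lemma. It is extremely small, and this is the main loss in the bound for the partial quotients (see \cite{S2,Z}, and \cite{K} for the constants produced by this method).

For $\delta\in(0,1]$ put
\begin{equation}\label{f:kappa}
\kappa(\delta)=\frac{\delta}{81\cdot4^{j}},\qquad\text{where}\quad j=\lceil\log_{3/2}(1/\delta)\rceil.
\end{equation}
Thus $\kappa(1)=1/81$, $\kappa(1/2)=1/2592$ and $\kappa(\delta)\ge\delta^{9/2}/324$. From now on $c=10^{-5}$.

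\begin{theorem}\label{t:main}
Let $\delta\in(0,1]$, $2\le N\le p^c$ and $S\subseteq[N]^2$. Let $M$ be the largest number of points of $S$ on a horizontal or vertical line.

$1)$ If $M\le|S|N^{-\delta}$, then $\mathcal E(S)\ll_{g,\delta}N^{-\kappa(\delta)}$.

$2)$ If $|S|\ge N^{2\delta}$, then $\mathcal E(S)\ll_{g,\delta}\sqrt{M/|S|}+N^{-\kappa(\delta)}\log N$.
\end{theorem}

Part $1)$ answers Shkredov's question, since it applies to arbitrarily small powers $|S|=N^{\sigma}$ as soon as $M\le|S|^{1-\eps}$. Some condition on lines is necessary (Remark \ref{r:sharp}). The same result holds for the longer products considered in \cite[Section 3]{S}, see Theorem \ref{t:k}. For the square and for the diagonal we obtain
\[
\mathcal E(S)\ll_gN^{-1/81}.
\]
Under the hypothesis $|S|\ge N^{1+\delta}$ of Theorem \ref{t:old}, part $2)$ gives
\begin{equation}\label{f:dense}
\mathcal E(S)\ll_gN^{-\delta/2}+N^{-1/2600}.
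\end{equation}
This is best possible for $\delta\le1/1300$. For every $\delta$ the exponent is within an absolute constant factor of the best possible one.

For large sets we need no hypothesis on the position of $S$, and the bound is uniform in $g$.

\begin{theorem}\label{t:large}
Let $\delta\in(0,1]$ and $S\subseteq\F_p^2$. Suppose that every horizontal line, vertical line and translate of the hyperbola $\alpha\beta=-\gamma^{-2}$ contains at most $|S|p^{-\delta}$ points of $S$. Then $\mathcal E(S)\ll_\delta p^{-\kappa(\delta)/2}$.
\end{theorem}

This is an explicit asymptotic form of Bourgain's incidence theorem \cite{B} for our family. Each of the listed curves has at most $N$ points in $[N]^2$. Hence Theorem \ref{t:old} holds in the whole range $N\le p$, with $\kappa\gg\delta^{9/2}$.

Both theorems follow from a general estimate. We regard $\PSL_2(\F_p)$ as a subset of the projective space $\PP^3$ of $2\times2$ matrices. The sign $\lesssim$ hides a power of $\log p$.

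\begin{theorem}\label{t:machine}
Let $\nu$ be a non--negative measure of mass at most one on $\PSL_2(\F_p)$. Suppose that $\sum_x\nu(x)^2\le1/K$ and that every plane has measure at most $\pi$. Then for every integer $j\ge0$ and every non--trivial irreducible unitary representation $\rho$,
\[
\|\widehat\nu(\rho)\|^{4^j}\lesssim_j\Bigl(\frac{p^{4/5}}{K^{(3/2)^j}}\Bigr)^{1/16}+p^{-1/80}+\pi^{1/10}.
\]
\end{theorem}

The case $j=0$ is non--trivial once $K>p^{4/5+\eps}$, while the usual quasirandomness bound \cite{SX,G} needs $K>p^2$.

The proof rests on two observations. First, if a matrix coefficient is large on average over a set $X$, then by positivity it is large on average over the words $xx_0^{-1}x_1x^{-1}$ with letters in $X$. This replaces the Balog--Szemer\'edi--Gowers lemma. Second, a matrix coefficient can be large at only about $p$ points of any conjugacy class. It then remains to show that such words take many values. Counting traces and conjugates for this purpose is an idea of Helfgott \cite{H}, and incidence theorems were applied to growth in $\SL_2(\F_p)$ by Rudnev and Shkredov \cite{RS}. We also use Beck's argument \cite{Beck} and Wolff's hairbrush \cite{W,MT}. The ping--pong with overlaps in Section \ref{sec:app} is in the spirit of \cite{BB1}.

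We do not obtain the optimal exponent for all $\delta$, and we do not remove the dependence on $g$ for small $N$. These problems are stated at the end of Section \ref{sec:app}.

\section{Definitions}

We assume that $p$ is large and put $\Gr=\PSL_2(\F_p)$. A \emph{measure} is a non--negative function of total mass at most one. The uniform probability measure on a set $X$ is $\mu_X$, and $\EE$ denotes an average. Put
\[
\check\nu(x)=\nu(x^{-1}),\qquad\widehat\nu(\rho)=\sum_x\nu(x)\rho(x),\qquad\|\nu\|=\max_{\rho\ne1}\|\widehat\nu(\rho)\|,
\]
where $\rho$ runs over the irreducible unitary representations of $\Gr$. Then $\|\nu\|\le\nu(\Gr)$ and $\|\check\nu*\nu\|=\|\nu\|^2$. We write $u_t$ for the matrix of the map $x\mapsto x+t$.

Lines and planes are those of $\PP^3(\F_p)\supset\Gr$. They are permuted by left and right multiplications and by inversion. Let $\Pi(\nu)$ be the largest measure of a plane, and let $\Pi(X)=\Pi(\mu_X)$. Clearly $\Pi(X)\ge1/|X|$ and $\Pi(X)\ge1/(p+1)$. A plane $\{z:\tr(az)=0\}$ is \emph{tangent} if $\det a=0$. A tangent plane meets $\Gr$ in a set $\{z:z\xi=\xi'\}$ with $\xi,\xi'\in\PP^1(\F_p)$, that is, in a coset of a Borel subgroup.

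The lines through $1$ are called \emph{directions}. They form a projective plane. For $y\ne1$ let $\ell_y$ be the direction containing $y$. It consists of the matrices that commute with $y$, so $\ell_y\cap\Gr$ is an abelian subgroup. We say that the line $w\ell_y$, $w\in\Gr$, has direction $\ell_y$. Three lines through $w$ are coplanar if and only if their directions are collinear. The element $wyw^{-1}$ depends only on the line $w\ell_y$. Each conjugate of $y$ comes from at most two such lines, one for each choice of sign in $\SL_2(\F_p)$.

We use two incidence results. The first is a special case of Rudnev's theorem \cite{R}.

\begin{theorem}\label{t:R}
Let $m\le p$. Take at most $m$ points in $\PP^3(\F_p)$, at most $\sqrt m$ of them on any line, and at most $m$ planes. Then the number of incidences is $O(m^{3/2})$.
\end{theorem}

The second is the Szemer\'edi--Trotter theorem in characteristic $p$. It is not new: it was obtained recently by the polynomial method, to our knowledge by M.~Lewko. The case that we need is proved in the Appendix.

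\begin{theorem}\label{t:ST}
Let $P$ be a set of $m\le p$ points in $\PP^2(\F_p)$ or $\PP^3(\F_p)$, and let $r\ge2$. Then $O(m^2/r^3+m/r)$ lines contain at least $r$ points of $P$.
\end{theorem}

Suppose that no line contains more than $\theta m$ points of $P$. Summing over dyadic ranges, we see that the number of pairs of points of $P$ that coincide, or span a line with at least $r$ points of $P$, is
\begin{equation}\label{f:Beck}
O\bigl(m^2(1/r+\theta)\bigr).
\end{equation}

\section{On the Bourgain--Gamburd machine}

In this Section we prove Theorem \ref{t:machine}. In the first three lemmas $X\subseteq\Gr$, $m=|X|\le p$, $\pi=\Pi(X)$, and $C$ is a large absolute constant. We begin with a projection theorem.

\begin{lemma}\label{l:proj}
Let $W\subseteq\Gr$ and $\mathcal G\subseteq W\times X\times X$, where $|\mathcal G|\ge\eps|W|m^2$ and $\eps\ge C\pi\log p$. Suppose that for all $x_0\ne x_1$ the set $\{w:(w,x_0,x_1)\in\mathcal G\}$ is covered by at most $R$ lines of direction $\ell_{x_0^{-1}x_1}$. Then
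\[
R\gtrsim\eps^2\min\{|W|,\sqrt{m|W|}\}.
\]
\end{lemma}

\begin{proof}
By \eqref{f:Beck} we can delete at most half of $\mathcal G$ so that in every remaining triple $x_0\ne x_1$ and the line $x_0x_1$ contains $O(1/\eps)$ points of $X$. Fix $x_0$ occurring in at least $\eps|W|m/2$ remaining triples. By dyadic pigeonholing there are a number $t\ll1/\eps$ and a set $\mathcal D$ of directions with the following properties. Each direction in $\mathcal D$ equals $\ell_{x_0^{-1}x_1}$ for between $t$ and $2t$ points $x_1\in X$, and these points account for $\gg\eps|W|m/\log p$ triples. In particular $|\mathcal D|\le m/t$, and at most $\pi m/t$ elements of $\mathcal D$ are collinear.

For each $\ell\in\mathcal D$ keep only the point $x_1$ with the most triples. To each of these triples attach the \emph{flag} $(w,w\ell)$. We obtain $D|W|$ flags, where
\[
D\gg\frac{\eps m}{t\log p}\gtrsim\eps^2m,
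\]
and they involve at most $Rm/t$ lines. Put $r=D|W|t/(Rm)$, so that $r\gtrsim\eps|W|/R$. Delete, one after another, points lying in fewer than $D/2$ flags and lines lying in fewer than $r/2$ flags. Fewer than $D|W|$ flags are removed in total, so some survive.

Let $\mathcal D_w$ be the set of directions of the surviving flags at a surviving point $w$. Then $D/2\le|\mathcal D_w|\le p$, and $O(|\mathcal D_w|/C)$ elements of $\mathcal D_w$ are collinear. By \eqref{f:Beck}, three quarters of the pairs in $\mathcal D_w$ span lines with $O(1)$ points of $\mathcal D_w$. Hence at least half of the $\ell\in\mathcal D_w$ are joined to the rest of $\mathcal D_w$ by $\gg D$ different lines. Call the corresponding flags \emph{central}.

At least half of all surviving flags are central, so some line $\Lambda$ lies in at least $r/4$ central flags. Suppose that $r\ge16$ and take $\lfloor r/4\rfloor$ of the corresponding points of $\Lambda$. Through each of them choose $\gg D$ surviving lines, other than $\Lambda$, lying in different planes through $\Lambda$. Each plane through $\Lambda$ then contains at most $r/4$ chosen lines, and two such planes meet only in $\Lambda$. So every chosen line has at least $r/4$ points of $W$ which lie neither on $\Lambda$ nor on another chosen line. This gives $|W|\gg r^2D$. In all cases $r\ll1+\sqrt{|W|/D}$, and the lower bounds for $r$ and $D$ finish the proof.
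\end{proof}

\begin{lemma}\label{l:trace}
Let $\mathcal Y\subseteq X\times X$, $|\mathcal Y|\ge\eps m^2$ and $\eps\ge C\pi$. Then the elements $x_0^{-1}x_1$, $(x_0,x_1)\in\mathcal Y$, meet $\gg\eps^2\sqrt m$ conjugacy classes.
\end{lemma}

\begin{proof}
Choose representatives of the elements of $X$ in $\SL_2(\F_p)$. Let $\langle\cdot,\cdot\rangle$ be the non--degenerate symmetric bilinear form on matrices with $\langle z,z\rangle=2\det z$. Then $\langle x_0,x_1\rangle=\tr(x_0^{-1}x_1)$. A conjugacy class determines the trace up to sign, so it is enough to bound from below the number $\tau$ of values of the form on $\mathcal Y$. Write $X=X_0\sqcup X_1\sqcup X_2\sqcup\cdots$, where each $X_i$ with $i\ge1$ is collinear and has more than $\sqrt m$ points, and no line contains more than $\sqrt m$ points of $X_0$.

Suppose first that a third of $\mathcal Y$ lies in $X_0\times X_0$. By the Cauchy--Schwarz inequality the equation
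\[
\langle x_0,x_1-x_2\rangle=0,\qquad x_0,x_1,x_2\in X_0,
\]
has $\gg\eps^2m^3/\tau$ solutions. Fix $x_2$ and put $v=x_1-x_2$. The points $x_1$ with $\det v\ne0$ give distinct planes $v^\perp$, because an affine line parallel to $v$ meets the quadric $\det=1$ at most twice. By Theorem \ref{t:R} they contribute $O(m^{3/2})$ pairs $(x_0,x_1)$.

If $\det v=0$, then also $\langle x_2,v\rangle=0$. For $x_0\ne x_2$ the two--dimensional space $\{x_0,x_2\}^\perp$ is not totally isotropic, since $\det x_2\ne0$. So $v$ lies in one of at most two one--dimensional subspaces, and there are $O(\sqrt m)$ choices for $x_1$. The case $x_0=x_2$ gives at most $m$ pairs. In total there are $O(m^{5/2})$ solutions, and $\tau\gg\eps^2\sqrt m$.

Otherwise we may assume by symmetry that $x_1\notin X_0$ for a third of the pairs. On the line containing $X_i$ choose a point $z_i$, defined over $\F_{p^2}$, with $\det z_i=0$. The points $x_0$ with $\langle x_0,z_i\rangle=0$ lie in a plane. Deleting the pairs $(x_0,x_1)$ with $x_1\in X_i$ and $\langle x_0,z_i\rangle=0$ therefore costs at most $\pi m^2$ pairs. So there are $x_0$ and $i\ge1$ such that $\langle x_0,z_i\rangle\ne0$ and $x_0$ is paired with $\gg\eps|X_i|$ points of $X_i$. For each $a$ the equation $\langle x_0,z\rangle^2=a\det z$ fails at $z_i$, so it has at most two solutions on this line. Hence $\tau\gg\eps\sqrt m$.
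\end{proof}

We say that a measure $\nu$ is \emph{$(K,\pi)$--spread} if $\Pi(\nu)\le\pi$ and
\begin{equation}\label{f:spread}
\nu(B)\lesssim\pi+(|B|/K)^{1/4}\qquad\text{for all }B\subseteq\Gr.
\end{equation}
By the Cauchy--Schwarz inequality, the measure in Theorem \ref{t:machine} is $(K,\pi)$--spread.

\begin{lemma}\label{l:growth}
Let $\omega$ be the distribution of $xx_0^{-1}x_1x^{-1}$, where $x,x_0,x_1$ are independent and uniform in $X$. Then $\omega$ is $(m^{3/2},\pi)$--spread.
\end{lemma}

\begin{proof}
Conditioning on $x$ and $x_0$ shows that $\Pi(\omega)\le\pi$. Let $\eps=\omega(B)$. We may assume that $\eps\ge2C\pi\log p$. For $x_0\ne x_1$ put $y=x_0^{-1}x_1$, and let $R(x_0,x_1)$ be the number of lines $x\ell_y$ with $x\in X$ and $xyx^{-1}\in B$.

By Lemma \ref{l:proj} with $W=X$ there is $R_0\gtrsim\eps^2m$ with the following property. Among the triples $(x,x_0,x_1)$ that lead to $B$, fewer than $\eps m^3/2$ have $x_0=x_1$ or $R(x_0,x_1)<R_0$. So at least $\eps m^2/2$ pairs satisfy $R(x_0,x_1)\ge R_0$. By Lemma \ref{l:trace} they give $\gg\eps^2\sqrt m$ conjugacy classes, and each of these contains at least $R_0/2$ elements of $B$. Thus $|B|\gtrsim\eps^4m^{3/2}$.
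\end{proof}

The next lemma is the only place where representation theory enters.

\begin{lemma}\label{l:class}
Let $\rho\ne1$ be irreducible, let $h$ be a unit vector and put $\varphi(x)=\langle\rho(x)h,h\rangle$. Then $\sum_{x\in\mathcal C}|\varphi(x)|^2\ll p$ for every conjugacy class $\mathcal C\ne\{1\}$.
\end{lemma}

\begin{proof}
If $\mathcal C$ is unipotent, replace it by the union of the two unipotent classes. We have $|\mathcal C|\ll p^2$. The character table of $\Gr$ shows that every irreducible $\sigma\ne1$ has dimension at least $(p-1)/2$ and satisfies $|\sum_{x\in\mathcal C}\tr\sigma(x)|\le2|\mathcal C|$. By Schur's lemma $\sum_{x\in\mathcal C}\sigma(x)$ is a scalar of size $O(p)$.

Now $|\varphi|^2$ is the matrix coefficient of the unit vector $h\otimes\bar h$ in $\rho\otimes\bar\rho$. The non--trivial components contribute $O(p)$. The projection of $h\otimes\bar h$ to the invariant vectors has squared norm $1/\dim\rho$, so it contributes $|\mathcal C|/\dim\rho\ll p$.
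\end{proof}

We also need a simple pigeonhole statement. Let $\nu$ be a measure and $|\varphi|\le1$. Discard the points where $\nu<p^{-4}$ or $\operatorname{Re}\varphi\le0$, and split the rest dyadically according to the value of $\nu$. This gives a non--empty set $W$ with
\begin{equation}\label{f:pigeon}
\operatorname{Re}\sum_x\nu(x)\varphi(x)\lesssim\nu(W)\,|\EE_{w\in W}\varphi(w)|+p^{-1},\qquad\nu(W)\Pi(W)\le2\Pi(\nu).
\end{equation}
If $\nu$ is $(K,\pi)$--spread, then by \eqref{f:spread} and $\nu(W)\le1$,
\begin{equation}\label{f:alt}
\text{either}\quad\nu(W)\lesssim\pi,\qquad\text{or}\quad\nu(W)|W|^{-s}\lesssim K^{-s}\ \text{ for all }s\in[0,1/4].
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:machine}]
Let $F_j(K,\pi)^{4^j}$ denote the right--hand side of the required bound. We may assume $\pi\le1$. We prove by induction on $j$ that $\|\nu\|\lesssim_jF_j(K,\pi)$ for all $(K,\pi)$--spread measures.

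For each $j$ it is enough to prove that
\begin{equation}\label{f:sets}
\|\mu_X\|\lesssim_jF_j(|X|,\Pi(X))
\end{equation}
for all sets $X$. Indeed, \eqref{f:pigeon} applied to a suitable matrix coefficient gives $\|\nu\|\lesssim\nu(W)\|\mu_W\|+p^{-1}$. In $F_j$ the parameter $K$ occurs with the exponent $-(3/8)^j/16\ge-1/4$, and $\pi$ with an exponent less than one. So \eqref{f:sets} for $W$, together with \eqref{f:pigeon} and \eqref{f:alt}, gives the claim for $\nu$.

We may also assume that $|X|\le p$. If $|X|>p$, let $X'$ be a random subset of $X$ of size $p$. Then $\mu_X$ is the expectation of $\mu_{X'}$. Since $\Pi(X)\ge1/(p+1)$ and there are $O(p^3)$ planes, Chernoff's inequality gives $\Pi(X')\ll\Pi(X)\log p$ with probability at least $1-p^{-1}$. It remains to note that $F_j(p,\pi)\ll F_j(|X|,\pi)$.

So let $m=|X|\le p$ and $\pi=\Pi(X)$. Choose $\rho\ne1$ such that $Q=\widehat\mu_X(\rho)$ has norm $\lambda=\|\mu_X\|$. Choose unit vectors $f,h$ with $Qf=\lambda h$ and $Q^*h=\lambda f$, and put $\varphi(x)=\langle\rho(x)h,h\rangle$. For the measure $\omega$ of Lemma \ref{l:growth} we have
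\begin{equation}\label{f:pos}
\sum_z\omega(z)\varphi(z)=\EE_{x\in X}\|Q\rho(x)^{-1}h\|^2\ge\lambda^2\,\EE_{x\in X}|\langle h,\rho(x)f\rangle|^2\ge\lambda^4.
\end{equation}
If $j\ge1$, then Lemma \ref{l:growth} and the induction hypothesis give
\[
\lambda^4\le\|\omega\|\lesssim_jF_{j-1}(m^{3/2},\pi)=F_j(m,\pi)^4,
\]
as required.

Now let $j=0$. By \eqref{f:pigeon} and \eqref{f:pos} there is a set $W$ such that
\begin{equation}\label{f:W}
\lambda^4\lesssim\omega(W)\,a+p^{-1},\qquad\text{where}\quad a=|\EE_{w\in W}\varphi(w)|.
\end{equation}
We use positivity a second time:
\[
\EE_{w\in W}\,\EE_{x_0,x_1\in X}\,\varphi(wx_0x_1^{-1}w^{-1})=\EE_{w\in W}\|Q^*\rho(w)^{-1}h\|^2\ge\lambda^2\,\EE_{w\in W}|\varphi(w)|^2\ge\lambda^2a^2.
\]
Let $\eps(\eta)$ be the proportion of triples $(w,x_0,x_1)$ with $|\varphi(wx_0x_1^{-1}w^{-1})|\ge\eta$. For fixed $x_0\ne x_1$, Lemma \ref{l:class} shows that the corresponding points $w$ are covered by $O(p/\eta^2)$ lines of direction $\ell_{x_0x_1^{-1}}$. Lemma \ref{l:proj}, applied to $X^{-1}$, gives
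\[
\eta\,\eps(\eta)\lesssim\pi+\Bigl(\frac p{\min\{|W|,\sqrt{m|W|}\}}\Bigr)^{1/2}.
\]
Summing over dyadic $\eta\ge1/p$ and taking the square root, we obtain
\[
\lambda a\lesssim\pi^{1/2}+\Bigl(\frac p{|W|}\Bigr)^{1/4}+\Bigl(\frac{p^2}{m|W|}\Bigr)^{1/8}.
\]
Multiply \eqref{f:W} by $\lambda$ and use \eqref{f:alt} for $\omega$, with $K=m^{3/2}$. It follows that
\[
\lambda^5\lesssim\pi^{1/2}+\Bigl(\frac p{m^{3/2}}\Bigr)^{1/4}+\Bigl(\frac{p^2}{m^{5/2}}\Bigr)^{1/8}\ll\pi^{1/2}+\Bigl(\frac{p^{4/5}}m\Bigr)^{5/16}.
\]
This is \eqref{f:sets} for $j=0$.
\end{proof}

\section{Applications to hyperbolae}\label{sec:app}

The hypothesis on planes in Theorem \ref{t:machine} can be checked on subgroups, by the following lemma.

\begin{lemma}\label{l:planes}
Suppose that two measures $\nu_1,\nu_2$ give mass at most $\theta$ to every line. Then $\nu_1*\nu_2$ gives mass at most $\sqrt{2\theta}$ to every non--tangent plane.
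\end{lemma}

\begin{proof}
Let the plane be $\tr(az)=0$ with $a$ invertible. By the Cauchy--Schwarz inequality the square of its mass is at most
\[
\sum_{x,x'}\nu_1(x)\nu_1(x')\,\nu_2\{z:\tr(axz)=\tr(ax'z)=0\}.
\]
For $x\ne x'$ the set in braces is a line. The terms with $x=x'$ contribute at most $\max\nu_1\le\theta$.
\end{proof}

Write $g=u_{t_1}g_\gamma u_{t_2}$, where $g_\gamma=\left(\begin{smallmatrix}0&-1/\gamma\\\gamma&0\end{smallmatrix}\right)$. Translating $A$ and $B$, we may assume that $g=g_\gamma$. For $s=(\alpha,\beta)$ put
\[
h_s=u_{-\beta}g_\gamma u_\alpha=\begin{pmatrix}-\beta\gamma&-\alpha\beta\gamma-1/\gamma\\\gamma&\alpha\gamma\end{pmatrix},
\]
and let $\mu$ be the distribution of $h_s$ for uniform $s\in S$. Then $I(S,A,B)$ counts the solutions of $h_sa=b$. The permutation representation on $\PP^1(\F_p)$ contains the trivial representation exactly once. Hence
\begin{equation}\label{f:mix}
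\mathcal E(S)\le\|\mu\|+p^{-1},
\end{equation}
where the last term comes from replacing $p+1$ by $p$ in the main term.

\begin{proof}[Proof of Theorem \ref{t:large}]
After a linear change of coordinates $h_s$ is the point $(1:\alpha:\beta:\alpha\beta)$ of a quadric. So the $s$ for which $h_s$ lies on a given line form a horizontal or vertical line, or number at most two. The condition $h_s\xi=\xi'$ defines the hyperbola $(\xi+\alpha)(\xi'+\beta)=-\gamma^{-2}$ when $\xi,\xi'$ are finite. Otherwise it defines a horizontal or vertical line, or the empty set.

Thus $\mu$ gives mass at most $2p^{-\delta}$ to lines and to tangent planes. By Lemma \ref{l:planes}, the measure $\check\mu*\mu$ satisfies the hypotheses of Theorem \ref{t:machine} with $K=p^\delta$ and $\pi=2p^{-\delta/2}$. With $j$ as in \eqref{f:kappa} we have $K^{(3/2)^j}\ge p$, so $\|\mu\|^{2\cdot4^j}\lesssim_jp^{-\delta/80}$. Now use \eqref{f:mix}.
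\end{proof}

For small sets we first take a long convolution in characteristic zero. For a finitely supported measure $\mu$ on $\SL_2(\Q)$, let $\|\mu\|_0$ be the norm of the corresponding operator on $\ell^2(\PP^1(\C))$. For even $n$ let $\mu_n$ be the convolution of $n/2$ copies of $\check\mu*\mu$. When $p$ divides no denominators, we use the same letters for the images of these measures in $\Gr$.

\begin{proposition}\label{p:first}
Let $\delta\in(0,1]$, $2\le T\le p^{10c}$ and $\|\mu\|_0\le C_0T^{-\delta/2}$. Suppose that for some positive integer $q\le T$ the matrices $qh$, $h\in\operatorname{supp}\mu$, are integral. Suppose also that for every even $n$ the entries of $q^nh$, $h\in\operatorname{supp}\mu_n$, are at most $T^{n+1}$ in absolute value. Then $\|\mu\|\ll_{C_0,\delta}T^{-\kappa(\delta)}$.
\end{proposition}

\begin{proof}
Put $c_0=10c=10^{-4}$. We may assume that $T$ is large, so that $\|\mu\|_0\le\theta:=T^{-(1-c_0)\delta/2}$. Let $n$ be the largest multiple of $8$ with $32T^{n+4}<p$. Then $p^{1-13c_0}\le T^n\le p$.

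Two elements of $\operatorname{supp}\mu_n$ with the same image in $\Gr$ are equal up to sign, so they send $\infty$ to the same point of $\PP^1(\C)$. Therefore
\begin{equation}\label{f:l2}
\sum_{x\in\Gr}\mu_n(x)^2\le\|\mu_n\|_0^2\le\theta^{2n}.
\end{equation}

Recall that two $2\times2$ matrices $y,y'$ have a common eigenvector over the algebraic closure if and only if $\det(yy'-y'y)=0$. Let $y,y'\in\operatorname{supp}\mu_{n/2}$ reduce into the same direction. Then $q^n(yy'-y'y)$ vanishes modulo $p$ and has entries at most $4T^{n+2}<p$, so it is zero. Next let $y,y'\in\operatorname{supp}\mu_{n/4}$ reduce into the same Borel subgroup. Then the determinant of $q^{n/2}(yy'-y'y)$ is divisible by $p$ and is at most $32T^{n+4}<p$ in absolute value, so it is zero.

In both cases any two of the elements in question have a common fixed point in $\PP^1(\C)$. Hence they are all scalar, or each of them fixes one of the at most two fixed points of a non--scalar one. The stabilizer of a point has $\mu_l$--measure at most $\theta^l$. So directions have $\mu_{n/2}$--measure at most $2\theta^{n/2}$, and Borel subgroups have $\mu_{n/4}$--measure at most $2\theta^{n/4}$.

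Both measures have the form $\check\nu*\nu$. By the Cauchy--Schwarz inequality, the mass that such a measure gives to a coset of a subgroup is at most the largest mass of a conjugate of that subgroup. So the two bounds hold for all lines and for all tangent planes, respectively. The bound for tangent planes is preserved under further convolution. Applying Lemma \ref{l:planes} to $\mu_n=\mu_{n/2}*\mu_{n/2}$, we get $\Pi(\mu_n)\le2\theta^{n/4}$.

By \eqref{f:l2} we can apply Theorem \ref{t:machine} to $\mu_n$ with $K=\theta^{-2n}$, $\pi=2K^{-1/8}$ and $j$ as in \eqref{f:kappa}. Since $K^{(3/2)^j}\ge p^{1-14c_0}$, it gives
\[
\|\mu\|^{n4^j}\lesssim_jp^{-(1-70c_0)/80}+K^{-1/80}\ll T^{-\delta n(1-70c_0)/80}.
\]
We have $(1-70c_0)/80>1/81$ and $T^{\delta n}\ge p^{\delta/2}$. So for large $T$ the logarithms are absorbed and $\|\mu\|^{n4^j}\le T^{-\delta n/81}$.
\end{proof}

We now treat products of any length. The next theorem answers the question of \cite{S} for all $k$.

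\begin{theorem}\label{t:k}
Let $g_1,\dots,g_k\in\SL_2(\Q)$ have non--zero lower left entries and denominators prime to $p$. Let $\delta\in(0,1]$, $N^k\le p^c$, and let $S$ be a set of integer points in $[-N,N]^{k+1}$. Suppose that each hyperplane $\alpha_i=\mathrm{const}$ contains at most $|S|N^{-k\delta}$ points of $S$. For $s=(\alpha_0,\dots,\alpha_k)$ put $h_s=u_{\alpha_k}g_k\cdots u_{\alpha_1}g_1u_{\alpha_0}$. Then for all $A,B\subseteq\F_p$,
\[
|\{(s,a,b)\in S\times A\times B:h_sa=b\}|-\frac{|S||A||B|}p\ll\sqrt{|A||B|}\,|S|N^{-k\kappa(\delta)}.
\]
The implied constant depends only on $\delta$ and $g_1,\dots,g_k$.
\end{theorem}

\begin{proof}
We may assume that $N$ is large. Let $\mu$ be the distribution of $h_s$ for uniform $s\in S$. Choose $R$ such that $|g_iz|<R$ for all $i$ whenever $|z|\ge R$ or $z=\infty$. If $h_sz=z'$ in $\PP^1(\C)$, then
\begin{equation}\label{f:ping}
|z+\alpha_0|<R,\quad\text{or}\quad|\alpha_i|<2R\text{ for some }0<i<k,\quad\text{or}\quad|z'-\alpha_k|<R.
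\end{equation}
Indeed, if the first two alternatives fail, then each $g_i$ in turn is applied to a point of modulus at least $R$, and the third alternative holds.

Given $z$, the first two alternatives confine $s$ to $O(1)$ hyperplanes. Given $z'$, so does the third. Thus the operator of $\mu$ is a sum of two non--negative matrices. One has row sums $O(N^{-k\delta})$ and column sums at most $1$, and for the other the roles are exchanged. Schur's test gives $\|\mu\|_0\ll N^{-k\delta/2}$.

An element of $\operatorname{supp}\mu_n$ is a product of $kn$ matrices $g_i^{\pm1}$ and $kn+1$ translations by at most $2N$. So Proposition \ref{p:first} applies with $T=(C_1N)^k$, where $C_1$ depends on the $g_i$. We conclude as in \eqref{f:mix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part $1)$ is the case $k=1$ of Theorem \ref{t:k}, with $\gamma$ lifted to $\Q$.

To prove $2)$, assume that $N$ is large. For $S'\subseteq S$ let $\mu^{S'}$ give mass $1/|S|$ to each $h_s$, $s\in S'$. Here \eqref{f:ping} says that
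\begin{equation}\label{f:ping1}
h_sz=z'\quad\Longrightarrow\quad|z+\alpha|<R\ \text{ or }\ |z'+\beta|<R.
\end{equation}
Let $S_0$ consist of the points of $S$ whose horizontal and vertical lines both contain at most $|S|^{1/2}$ points of $S$. As above $\|\mu^{S_0}\|_0\ll|S|^{-1/4}\le N^{-\delta/2}$, so $\|\mu^{S_0}\|\ll N^{-\kappa(\delta)}$.

The rest of $S$ splits into $O(\log N)$ pieces, at most two for each power of two $M'$ with $|S|^{1/2}<M'\le2M$. Each piece $S'$ lies on at most $2|S|/M'$ parallel lines, each containing at most $M'$ points of $S$. Assume that these lines are vertical; the other case follows by inversion. Then for $\mu^{S'}$ each vertical line has mass at most $M'/|S|$, and each horizontal line has mass at most $2/M'$.

The measure $\mu^{S'}*\check\mu^{S'}$ is carried by the products $h_sh_{s'}^{-1}$, where $s=(\alpha,\beta)$ and $s'=(\alpha',\beta')$. The pairs with $|\alpha-\alpha'|<2R$ have mass $O(M'/|S|)$. Let $\nu$ be the remaining part. Suppose that $h_sz=y$ and $h_{s'}z=y'$ for such a pair. The inequalities $|z+\alpha|<R$ and $|z+\alpha'|<R$ cannot both hold. So by \eqref{f:ping1} one of the following occurs:
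\begin{itemize}
\item[(a)] $|y+\beta|<R$ and $|y'+\beta'|<R$;
\item[(b)] $|y'+\beta'|<R$ and $|z+\alpha|<R$;
\item[(c)] $|y+\beta|<R$ and $|z+\alpha'|<R$.
\end{itemize}
In case (a), the admissible pairs $(s,s')$ have mass $O(1/M')$ if either $y$ or $y'$ is given. In case (b), given $y'$, the admissible $s'$ have mass $O(1/M')$. Then $z$ is determined and the admissible $s$ have mass $O(M'/|S|)$, so the total is $O(1/|S|)$. Case (c) is symmetric. Schur's test gives
\[
\|\nu\|_0\ll1/M'+|S|^{-1/2}\ll N^{-\delta}.
\]
Proposition \ref{p:first} with $T=(C_1N)^2$ yields $\|\nu\|\ll N^{-2\kappa(\delta)}$. Hence $\|\mu^{S'}\|\ll\sqrt{M'/|S|}+N^{-\kappa(\delta)}$. It remains to sum over the pieces and use \eqref{f:mix}.
\end{proof}

\begin{remark}\label{r:sharp}
Let $g=g_\gamma$, $L\le N$ and $4NL\le p$. Take $S=[N]\times[L]$, $A=[N]$ and $B=\{gx-\beta:x\in[2N],\ \beta\in[L]\}$. Then $I(S,A,B)=|S||A|$ and $|B|\le2NL\le p/2$. So
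\[
\mathcal E(S)\gg L^{-1/2}=\sqrt{M/|S|}.
\]
With $L=\lceil N^\delta\rceil$ this shows that the first term in \eqref{f:dense} cannot be improved. With $L=1$ it shows that there is no saving without a condition on lines.
\end{remark}

\noindent{\bf Question.} Is it true that $\mathcal E(S)\ll_{g,\eps}N^\eps\sqrt{M/|S|}$ for all $S\subseteq[N]^2$ with $N\le p^c$? Can the constants in Theorem \ref{t:main} be made independent of $g$?

\medskip

We have proved neither statement. The second would give a one--parameter case of the uniform expansion conjecture for $\SL_2(\F_p)$, which is known only outside a sparse set of primes \cite{BB2}.

\section{Appendix}

Here we prove Theorem \ref{t:ST}. As said above, no novelty is claimed for the result or the method.

\begin{proof}
We work over $\mathbf k=\overline{\F}_p$. A generic projection reduces the problem to the plane. By duality we have $m\le p$ lines and must count the \emph{rich} points, namely those lying on at least $r$ of the lines. We may assume that $r\ge5$, that the lines are $y=s_ix+t_i$, and that all their intersection points are affine.

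Put $e=\lfloor r/2\rfloor$ and $d=\lfloor4m/r\rfloor<p$. Since $(e+1)\binom{d+2}2>m(d+1)$, there is a non--zero polynomial $F(x,y,s)$, of degree at most $d$ in $(x,y)$ and at most $e$ in $s$, such that $F(x,s_ix+t_i,s_i)=0$ identically for every $i$. Removing repeated factors, we may take $F$ square--free.

Let $(a,b)$ be rich and write $F(a+z,b+sz,s)=\sum_lc_l(s)z^l$. The polynomial $c_l$ has degree at most $e+l$ and vanishes at $r$ distinct slopes. So $c_l=0$ for $l<r-e$, and $F(a+z,b+sz,s)$ is divisible by $z^{r-e}$.

Now regard $F$ as a square--free polynomial over $\mathbf k(s)$ in the variables $x$ and $v=y-sx$. Write $F=F_0(v)F_1(x,v)$, where every irreducible factor of $F_1$ involves $x$. Since $d<p$, the polynomials $F_1$ and $\partial_xF_1$ are coprime. Different rich points have different values $v=b-sa$, so $F_0$ vanishes at no more than $d$ of them. At any other rich point, $F_1$ and $\partial_xF_1$ both vanish to order at least $r-e-1$ along the line $v=b-sa$. Their intersection multiplicity there is therefore at least $r/2-1$. By B\'ezout's theorem the number of rich points is at most
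\[
d+\frac{d^2}{r/2-1}\ll\frac mr+\frac{m^2}{r^3}.\qedhere
\]
\end{proof}

\end{document}
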